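\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bn}{{\mathbf n}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Existence of sesquicuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McDuff and Siegel determined when the projective plane contains an index zero rational curve with a $(p,q)$ cusp; such curves obstruct stabilized symplectic embeddings. We answer the same question for every homology class in every closed symplectic four-manifold, and find that the answer is governed by the unstabilized embedding problem. The main step is to show that on a general log Calabi--Yau surface with maximal boundary, every irreducible curve is linearly equivalent to a rational one.
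\end{abstract}

\section{Introduction.}

Rational curves with a cusp have become the main source of obstructions to stabilized symplectic embeddings. Building on \cite{hk}, Cristofaro-Gardiner and Hind \cite{cgh} used holomorphic spheres with a single negative end on an ellipsoid to show that the Fibonacci staircase of \cite{ms} persists in all dimensions. McDuff and Siegel \cite{mcs1} recast such spheres as closed singular curves, and in \cite{mcs3} decided which of them exist in the plane. We begin with the notation needed to state this.

Let $(M,\omega)$ be a closed symplectic four-manifold, and let $p\ge q\ge 1$ be coprime. A rational {\em $(p,q)$-sesquicuspidal curve} is a sphere in $M$ which has one point modelled on a $(p,q)$ cusp of a complex curve, and is otherwise symplectically immersed with positive transverse double points. It has {\em index zero} if its class $A$ satisfies $c_1(A)=p+q$. When such a curve exists we say that the type $(p,q;A)$ is {\em realized}. By adjunction, the number of double points is then
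\begin{equation}
\label{eqn:adjunction}
\delta=\tfrac12(A\cdot A-pq+1).
\end{equation}
Write $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le 1\}$. If $(p,q;A)$ is realized, then by \cite{mcs1} any symplectic embedding $E(cq,cp)\times\C\hookrightarrow M\times\C$ satisfies $c\le \omega(A)/pq$.

Let $\tau$ denote the golden ratio and $F_k$ the Fibonacci numbers.

\begin{theorem}\label{thm:plane} (McDuff--Siegel, \cite[Thm.~B]{mcs3}) Let $p>q>1$ be coprime with $p+q=3d$. There is a rational plane curve of degree $d$ with a $(p,q)$ cusp if and only if $p/q>\tau^4$ or $(p,q)=(F_{k+4},F_k)$ for some odd $k\ge3$.
\end{theorem}

The proof uses scattering diagrams. For the other del Pezzo surfaces the same method describes the closure of the set of ratios $p/q$ that occur, and in several cases the set itself, but it does not keep track of $A$. Curves with $\delta=0$ are understood in any $M$: they correspond to exceptional classes \cite[Thm.~G]{mcs1}, see also \cite{mcs2,uni}. The problem of deciding which types $(p,q;A)$ are realized in a given $M$ is posed in \cite{uni}, where it is noted that no explicit description of the relevant scattering coefficients is available for the first Hirzebruch surface.

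Our main theorem solves this problem. Let $(w_1,\dots,w_L)$ be the weight sequence of $(p,q)$, that is, the side lengths of the squares into which the Euclidean algorithm cuts a $p\times q$ rectangle. Let $\widetilde M$ be the $L$-fold blowup of $M$, and put
\[ \widetilde A=A-w_1E_1-\dots-w_LE_L\in H_2(\widetilde M).\]
Then $\widetilde A\cdot\widetilde A=A\cdot A-pq$, and $c_1(\widetilde A)=1$ in the index zero case. A class is {\em exceptional} if it is represented by an embedded symplectic sphere of square $-1$.

\begin{theorem}\label{main1} Let $M$ be rational and let $c_1(A)=p+q$. The type $(p,q;A)$ is realized if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\widetilde A$ is exceptional;
\item[(ii)] $\omega(A)>0$, $A\cdot A>pq$, and $\widetilde A\cdot e\ge0$ for every exceptional class $e\in H_2(\widetilde M)$.
\end{enumerate}
In either case, for a suitable complex structure on $M$ the class $A$ contains an irreducible rational algebraic curve with a $(p,q)$ cusp.

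If $M$ is not rational, then the only realized type is $(1,1;A)$, where $M$ is a possibly blown up ruled surface and $A$ is the fiber class.
\end{theorem}

What is new here is that (ii) is sufficient. The condition can be checked by the usual Cremona reduction. For example, the type $(23,3;(9,4))$ in $S^2\times S^2$ reduces to $(4;2,1^{\times9})$, and so is realized. In contrast with the plane, adjunction is not the only obstruction: the type $(53,7;(21,9))$ has $\delta=4$, but it pairs to $-1$ with the exceptional class $(3,1)-E_1-\dots-E_7$.

Condition (ii) is also the criterion for a {\em four-dimensional} embedding of $E(q,p)$, with $A$ playing the role of the symplectic class. Thus the curves which obstruct stabilized embeddings are classified by unstabilized ones. In the simplest cases this reads as follows.

\begin{corollary}\label{cor:embed} Let $(M,A,X)$ be one of the following, and suppose $c_1(A)=p+q$.
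\begin{enumerate}
\item[(a)] $M=S^2\times S^2$, $A$ has bidegree $(d_1,d_2)$ with $d_1,d_2>0$, and $X=\{\pi|z_1|^2<d_1,\ \pi|z_2|^2<d_2\}$.
\item[(b)] $M=\C P^2\#\overline{\C P}{}^2$, $A=(d;m)$ with $0\le m<d$, and $X=\{\pi|z_1|^2+\pi|z_2|^2<d,\ \pi|z_2|^2<d-m\}$.
\end{enumerate}
Then $(p,q;A)$ is realized by a curve with at least one double point if and only if the interior of $E(q,p)$ embeds symplectically in $X$.
\end{corollary}

For $m=0$ the embedding exists exactly when $p/q>\tau^4$, by \cite{ms}. So we also recover the range $p/q>\tau^4$ of Theorem~\ref{thm:plane}, without scattering diagrams.

\vspace{3 mm}

{\bf Sketch of methods.}

\vspace{3 mm}

A {\em Looijenga pair} $(Y,D)$ is a smooth projective rational surface together with a singular nodal anticanonical curve. Thus $D$ is a cycle of rational curves, or is irreducible with one node. We call the pair {\em general} if $Y\setminus D$ contains no compact curve. As in \cite{mcs3}, we place the cusp at a node of $D$ and resolve it. Theorem~\ref{main1} then reduces to the following statement.

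\begin{theorem}\label{main2} Let $(Y,D)$ be a general Looijenga pair, and let $A$ be a nef class with $A\cdot A\ge A\cdot D\ge1$. Then $|A|$ contains an irreducible rational curve not lying in $D$. In particular, every irreducible curve in $Y$ is linearly equivalent to an irreducible rational curve.
\end{theorem}

No positivity of $D$ is assumed. Our proof is similar in outline to that of \cite{cgh}. One exhibits a single curve for a convenient almost-complex structure; automatic transversality prevents it from cancelling; and since it has genus $0$ and only one end, it cannot break. In \cite{cgh} the first curve comes from embedded contact homology, and is therefore embedded. Our curves must have double points, and we build the first one by hand. The construction imitates a rational Harnack curve \cite{mik,ko}, which consists of two sheets over its Newton polygon crossing at the interior lattice points. We move some of these crossings onto the toric boundary, where they are removed by blowing up.

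\vspace{3 mm}

{\bf Outline of the paper.}

\vspace{3 mm}

In section~\ref{secn2} we find a toric model of $(Y,D)$ in which the multiplicities of $A$ are small. In section~\ref{secn3} we use this to construct an immersed symplectic sphere with positive double points. In section~\ref{secn4} we prove a compactness result and deform this sphere to an algebraic curve. The theorems are deduced in section~\ref{secn5}.

\section{Toric models.}\label{secn2}

\subsection{The main proposition}

A {\em corner blowup} of $(Y,D)$ is the blowup of a node of $D$, with $D$ replaced by its reduced preimage. This does not change $Y\setminus D$, and we use the same letter for a class and its pullback. A {\em toric model} is a birational morphism $\pi:(Y,D)\to(\overline Y,\overline D)$ to a smooth toric surface with its toric boundary, such that $D\to\overline D$ is an isomorphism. We write $D_j$ and $\overline D_j$ for the components.

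\begin{proposition}\label{prop:model} Let $(Y,D)$ be general, and let $A$ be nef with $A\cdot A\ge A\cdot D\ge1$. After corner blowups, there is a toric model which blows up distinct points $P_i\in\overline D_{j(i)}$, with exceptional curves $e_i$, such that
\begin{equation}
\label{eqn:decomp}
A=\sum_j a_jD_j+\sum_i b_ie_i
\end{equation}
for integers $a_j\ge1$ and $b_i\ge0$. In particular $d_i=A\cdot e_i$ satisfies $0\le d_i\le a_{j(i)}$.
\end{proposition}

\subsection{Preliminaries}

\begin{fact}\label{fct:ghk} (Gross--Hacking--Keel, \cite[Prop.~1.3]{ghk}) Every Looijenga pair has a toric model after corner blowups.
\end{fact}

If $(Y,D)$ is general and $C\not\subset D$ is an irreducible curve, then $C\cdot D\ge1$, and adjunction gives
\begin{equation}
\label{eqn:adj2}
C\cdot C=2p_a(C)-2+C\cdot D.
\end{equation}
So if $C\cdot C<0$, then $C$ is a smooth rational curve of square $-1$ meeting $D$ once. We call it an {\em interior exceptional curve}.

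Decompositions of the following kind were used by Engel and Friedman \cite{ef} to construct almost toric fibrations. We include a proof of the version we need.

\begin{lemma}\label{lem:decomp} Suppose $(Y,D)$ is general and $D$ has at least three components. Then every effective class $B$ is a nonnegative integer combination of the $D_j$ and of pairwise disjoint interior exceptional curves.
\end{lemma}

\begin{proof}
Subtract components of $D$ for as long as the class stays effective. We may then assume that no member of $|B|$ contains any $D_j$. Let $P+N$ be the Zariski decomposition of a member. Thus $P$ and $N$ are effective rational divisors, $P$ is nef, and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix. These components are interior exceptional curves $e_i$, and by negative definiteness they are disjoint. Hence $N=\sum(-B\cdot e_i)e_i$ is integral, and so is $P$.

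Since $h^0(P-D_j)=0$, Riemann--Roch and restriction to $D_j\cong\C P^1$ give
\[ 1+\tfrac12(P\cdot P+P\cdot D)\le h^0(P)\le 1+P\cdot D_j\]
for every $j$. Summing over three values of $j$ we get $\frac32 P\cdot D\le P\cdot D$, so $P\cdot D=0$. Then $P$ is disjoint from $D$, and therefore $P=0$.
\end{proof}

\subsection{Proof of the proposition}

After corner blowups, $D$ has at least three components. By Riemann--Roch, $h^0(A-D)\ge1+\frac12(A\cdot A-A\cdot D)\ge1$. Applying Lemma~\ref{lem:decomp} to $A-D$ gives \eqref{eqn:decomp}, with all $a_j\ge1$, for some disjoint interior exceptional curves.

Contract these curves and apply Fact~\ref{fct:ghk} to the resulting pair. The corner blowups that this requires can be performed on $Y$, and they preserve the form of \eqref{eqn:decomp}. We obtain a toric model of $Y$ which contracts the curves already chosen, and we put $b_i=0$ for its remaining exceptional curves.

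A toric model is a sequence of blowups at smooth points of the boundary. No center lies on an earlier exceptional curve, as that curve would then become disjoint from $D$. So the points $P_i$ are distinct. Finally, $0\le A\cdot e_i=a_{j(i)}-b_i$. \qed

\section{An immersed symplectic sphere.}\label{secn3}

\subsection{The main proposition}

Let $(\overline Y,\overline D)$ be a smooth projective toric surface, and let $\overline A=\sum a_j\overline D_j$ be nef, with integers $a_j\ge1$. Put $\ell_j=\overline A\cdot\overline D_j$, and suppose that we are given partitions
\begin{equation}
\label{eqn:partition}
\ell_j=\sum_{j(i)=j}d_i,\qquad 1\le d_i\le a_{j(i)}.
\end{equation}

\begin{proposition}\label{prop:sphere} There are a K\"ahler form on $\overline Y$, distinct smooth points $P_i\in\overline D_{j(i)}$ of $\overline D$, and a symplectically immersed sphere $S$ in class $\overline A$, with the following properties.
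\begin{enumerate}
\item $S$ meets $\overline D$ only at the $P_i$. Near $P_i$ it consists of $d_i$ holomorphic discs, transverse to each other and to $\overline D$.
\item All other singular points of $S$ are positive transverse double points.
\end{enumerate}
\end{proposition}

\subsection{Coordinates}\label{sec:coords}

Let $\Delta\subset\R^2$ be the lattice polygon of the divisor $\sum a_j\overline D_j$. It contains $0$ in its interior. For each $j$ with $\ell_j>0$ it has an edge of lattice length $\ell_j$, at lattice distance $a_j$ from $0$.

Round the corners of $\partial\Delta$ to get a smooth convex curve $\gamma:\R/\Z\to\Delta$, running counterclockwise around $0$ and missing the vertices. For each edge choose a closed interval $I_j\subset\R/\Z$ near which $\gamma$ runs along that edge with constant velocity. Each of the remaining intervals, which we call {\em corner intervals}, corresponds to a vertex $v$. Near such an interval the linear function $\det(\,\cdot\,,\gamma')$ attains its maximum over $\Delta$ at $v$, so
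\begin{equation}
\label{eqn:convex}
\det(v,\gamma')\ge\det(\gamma,\gamma')>0.
\end{equation}

By making small cuts at the vertices of $\Delta$, away from $\gamma$, we obtain the moment polygon of an invariant K\"ahler form $\omega$ on $\overline Y$. We use action coordinates $x$ and angle coordinates $\theta\in\R^2/\Z^2$, the latter rotated by a right angle from the usual convention, so that
\[ \omega=dx_1\wedge d\theta_2-dx_2\wedge d\theta_1.\]
The circle which collapses over an edge is then parallel to that edge.

Let $\bu$ be the primitive counterclockwise direction of the $j^{th}$ edge, choose $\bn\in\Z^2$ with $\det(\bu,\bn)=1$, and write
\[ x=(1-h)\gamma(\sigma),\qquad \theta=\phi\,\bu+\psi\,\bn,\qquad \zeta=\sqrt h\,e^{-2\pi i\phi}.\]
Then $(\sigma,\psi,\zeta)$ are smooth coordinates near the part of $\overline D_j=\{\zeta=0\}$ lying over $I_j$, and $(\sigma,\psi)$ is positively oriented on $\overline D_j$. The circle fixing $\overline D_j$ acts by rotating $\zeta$. Hence along $\overline D_j$ the $\zeta$-plane is a complex line, with complex coordinate $\zeta$.

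We record two facts about graphs. First, $\omega$ restricts to the graph $\theta=\theta(x)$ as $(\operatorname{div}\theta)\,dx_1\wedge dx_2$. The second is the following.

\begin{lemma}\label{lem:sign} Orient the graph of $\theta_+$ by $dx_1\wedge dx_2$, and the graph of $\theta_-$ by $-dx_1\wedge dx_2$. An intersection point at which $\theta_+-\theta_-$ has positive Jacobian is transverse and positive.
\end{lemma}

\begin{proof}
The sign of the intersection is that of the Jacobian, up to a universal sign. For $\theta_\pm=\pm x$ the Jacobian is positive, and the two oriented graphs are complex lines in the coordinates $x_1+i\theta_2$, $x_2-i\theta_1$.
\end{proof}

\subsection{Proof of the proposition}

Fix $r_0<r_1<1$ with $1-r_0<1/(4a_j)$ for all $j$. Then $0$ is the only lattice point of $(1-r_0)\Delta$. The sphere will consist of two discs together with an annulus
\begin{equation}
\label{eqn:annulus}
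x=\bigl(1-\epsilon H(\sigma,r)\bigr)\gamma(\sigma),\qquad\theta=\theta(\sigma,r),\qquad(\sigma,r)\in\R/\Z\times[-r_1,r_1],
\end{equation}
where $\epsilon>0$ is small. Let $R_j=I_j\times[-r_1,r_1]$.

\vspace{2 mm}

{\em Step 1. Outside the rectangles.} Let $\chi(r)$ be nondecreasing, equal to $0$ for $r\le r_0$ and to $1$ near $r_1$. For $\sigma$ near the corner interval of $v$, put $\beta=v+\chi(r)(\gamma(\sigma)-v)$. For $r$ near $r_1$ and any $\sigma$, put $\beta=\gamma(\sigma)$. Where $\beta$ is defined and $r\ge0$, set
\[ H(\sigma,\pm r)=1+r^2,\qquad \theta(\sigma,\pm r)=\pm\tfrac12(1-r)\beta(\sigma,r).\]
This is smooth across $r=0$, because $v\in\Z^2$. It defines $H$ and $\theta$ outside the $R_j$ and near their boundaries. Over a corner interval, \eqref{eqn:convex} gives for $r\ge0$
\begin{equation}
\label{eqn:positive}
2\det(\gamma',\partial_r\theta)=\det(\beta,\gamma')+(1-r)\chi'(r)\det(v-\gamma,\gamma')>0,
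\end{equation}
and the left hand side is even in $r$.

\vspace{2 mm}

{\em Step 2. Inside a rectangle.} Fix $j$, write $a=a_j$ and $\ell=\ell_j$, and put $s=ar$. Near $\partial R_j$ the point $\beta$ lies on the $j^{th}$ edge, so $\det(\bu,\beta)=-a$ and
\begin{equation}
\label{eqn:psi}
\psi=\tfrac12(s-a)\mod 1.
\end{equation}
We define $\psi$ on all of $R_j$ by this formula. Then $\det(\gamma',\partial_r\theta)$ is a positive constant on $R_j$, however $\phi$ is chosen.

For each $i$ with $j(i)=j$ choose $\sigma_i$ in the interior of $I_j$, all distinct. We call the points
\[ \sigma=\sigma_i,\qquad s=s_k=(-1)^k(k+\tfrac12),\qquad 0\le k<d_i,\]
the {\em zeros}. There are $\ell$ of them, and they satisfy $|s|\le a-\frac12$. All $s_k$ are congruent to $\frac12$ mod $2$. So by \eqref{eqn:psi} the zeros with $\sigma=\sigma_i$ determine a single point $P_i\in\overline D_j$.

Let $\lambda_i(\sigma,s)$ be a real linear isomorphism $\R^2\to\C$ which is complex linear on $T_{P_i}\overline D_j$. It preserves orientation. Choose a smooth function $\kappa_i:\R^2\to[0,1]$ which equals $|\lambda_i|^2$ near $0$, is positive away from $0$, and equals $1$ outside a small box. We take the boxes inside $\{|s|<\frac14\}$, and so narrow that their translates by the $\sigma_i$ lie over disjoint intervals inside $I_j$. Put
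\[ H=(1+r^2)\prod_{j(i)=j}\ \prod_{0\le k<d_i}\kappa_i(\sigma-\sigma_i,s-s_k).\]
Near the zero $(\sigma_i,s_k)$ put $e^{-2\pi i\phi}=\lambda/|\lambda|$, where $\lambda=\lambda_i(\sigma-\sigma_i,s-s_k)$. There \eqref{eqn:annulus} is the smooth map
\begin{equation}
\label{eqn:branch}
\zeta=\sqrt{\epsilon(1+r^2)}\,\lambda,
\end{equation}
and $\phi$ has winding number $-1$ around the zero.

It remains to extend $\phi$. The edge runs from a vertex $v$ to $v+\ell\bu$. So $\phi$ changes by $\ell/2$ along the upper half of $\partial R_j$ and by $-\ell/2$ along the lower half, both traversed from left to right. Its winding number around $\partial R_j$ is thus $-\ell$, and $\phi$ extends to the complement of the zeros.

For an integer $0<k<a$, consider the difference
\[ \Phi_k(\sigma)=\phi|_{s=k}-\phi|_{s=-k}.\]
It is constant near each end of $I_j$. The rectangle $\{|s|\le k\}$ contains $\sum_i\min(d_i,k)$ zeros, and its two vertical sides contribute $-k\ell/a$ to the winding number of $\phi$. Hence the total change of $\Phi_k$ across $I_j$ is
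\begin{equation}
\label{eqn:key}
\sum_{j(i)=j}\Bigl(\min(d_i,k)-\frac{kd_i}{a}\Bigr)\ge0.
\end{equation}
The inequality holds because $d_i\le a$ and $k\le a$. We may change $\phi$ near the line $s=k$ by any homotopy fixed near its ends. So by \eqref{eqn:key} we can arrange that every $\Phi_k$ is nondecreasing.

\vspace{2 mm}

{\em Step 3. A perturbation.} Let $\chi_1(r)$ be supported in $(0,r_0)$ and equal to $1$ near every $k/a_j$ with $0<k<a_j$. Replace $\theta$ by $\theta+\eta\chi_1(r)\gamma'(\sigma)$, with $\eta>0$ small. Then $\det(\gamma',\partial_r\theta)$ stays positive. In $R_j$ this does not change $\psi$, it multiplies \eqref{eqn:branch} by a smooth function of modulus $1$, and it adds a constant multiple of $\eta$ to each $\Phi_k$. By Sard's theorem we can choose $\eta$ so that
\begin{equation}
\label{eqn:regular}
\Phi_k'>0\quad\text{wherever}\quad\Phi_k=0\mod1.
\end{equation}

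\vspace{2 mm}

{\em Step 4. Closing up.} The pullback of $\omega$ by \eqref{eqn:annulus} has the form
\[ \bigl(\det(\gamma',\partial_r\theta)+\epsilon G\bigr)\,d\sigma\wedge dr,\]
with $G$ independent of $\epsilon$. The first term extends to a smooth positive function on the whole annulus. Since the map is smooth at the zeros, $G$ extends smoothly too. So the annulus is symplectically immersed for small $\epsilon$, which we now fix.

Over the region $x=t\gamma(\sigma)$, $0\le t\le1-\epsilon(1+r_1^2)$, attach the two graphs
\[ \theta=\pm\tfrac12\rho(t)\gamma(\sigma).\]
Here $\rho'>0$, $\rho$ is linear near $\rho(0)=0$, and $\rho(1-\epsilon(1+r^2))=1-r$ for $r$ near $r_1$. These discs join the annulus smoothly. They are symplectic, as the divergence of $\rho(t)\gamma(\sigma)$ is $\rho'+\rho/t>0$. We obtain a symplectically immersed sphere $S$.

\vspace{2 mm}

{\em Step 5. The double points.} The discs meet the annulus only along its boundary, since $H<1+r_1^2$ for $|r|<r_1$. They meet each other where $\rho(t)\gamma(\sigma)\in\Z^2$. This vector lies in $(1-r_0)\Delta$, so the only such point is $x=0$, and it is positive by Lemma~\ref{lem:sign}.

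Two points of the annulus with the same image have the same $\sigma$ and the same $H$. Call them $(\sigma,r)$ and $(\sigma,r')$. We claim that $r'=-r$ unless both are zeros. Over a corner interval this is clear. In $R_j$ we have $s-s'\in2\Z$ by \eqref{eqn:psi}. Suppose $|r|<|r'|$. If $(\sigma,r')$ lies in the box around a zero $(\sigma_i,s_{k'})$, then $(\sigma,r)$ lies in the same position relative to $(\sigma_i,s_k)$ for some $k<k'$. This is also a zero, so the products of the $\kappa_i$ at the two points agree. Otherwise the product at $(\sigma,r')$ is $1$. In both cases $H(\sigma,r)<H(\sigma,r')$ unless both vanish, which proves the claim.

So we must find the points with $r>0$ at which
\[ B=\theta(\sigma,r)-\theta(\sigma,-r)\]
vanishes in $\R^2/\Z^2$.

There are none over a corner interval. For $r\ge r_0$ we have $B=(1-r)\beta$, a nonzero point of $(1-r_0)\Delta$. For $r\le r_0$ we have $B=(1-r)v+\eta\chi_1(r)\gamma'$. As $\eta$ is small, a lattice point of this form lies on the segment from $0$ to $v$. By \eqref{eqn:convex} this forces $\chi_1(r)=0$. But then $(1-r)v\in\Z^2$, so $a_jr\in\Z$ for an edge $j$ through $v$, and $\chi_1(r)=1$. This is a contradiction.

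In $R_j$ the $\bn$-component of $B$ is $s$. So $B$ vanishes exactly when $s=k$ is an integer and $\Phi_k=0$ mod $1$. Near such a point $H=1+r^2$. Hence the sheets with $r>0$ and $r<0$ are graphs over the $x$-plane, oriented positively and negatively respectively. By \eqref{eqn:regular},
\[ \det(\partial_\sigma B,\partial_rB)=a\Phi_k'>0,\]
and Lemma~\ref{lem:sign} shows that the double point is transverse and positive.

\vspace{2 mm}

{\em Step 6. Completion of the proof.} The sphere meets $\overline D$ only at the zeros. By \eqref{eqn:branch}, the $d_i$ branches through $P_i$ are tangent to complex lines. Their slopes are nonzero, and have distinct absolute values because the $|s_k|$ are distinct. A $C^1$-small perturbation near $P_i$ therefore makes the branches holomorphic there and creates no new intersections. Finally $S\cdot\overline D_j=\ell_j$ for all $j$, and the $\overline D_j$ generate $H_2(\overline Y)$, so $[S]=\overline A$. \qed

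\section{Compactness.}\label{secn4}

Let $(Y,D)$ be a general pair with a toric model, blowing up distinct points $P_i$. Let $A$ be nef with $A\cdot D=1$. Moving the $P_i$ within the smooth part of $\overline D$, keeping them distinct, gives a smooth family of pairs. We regard it as a family of complex structures $I_t$, $t\in[0,1]$, on the fixed pair $(Y,D)$, constant near the nodes of $D$, where $I_1$ is the given structure. The goal of this section is the following.

\begin{proposition}\label{prop:deform} Suppose that for some K\"ahler form $\omega_0$ on $(Y,I_0)$ the class $A$ contains a symplectically immersed sphere $S$ with only positive transverse double points, which meets $D$ in a single point and is $I_0$-holomorphic near that point. Then $A$ contains an irreducible rational curve in $(Y,I_1)$, not lying in $D$.
\end{proposition}

Extend $\omega_0$ to a family of K\"ahler forms $\omega_t$ for the $I_t$. Let $N$ be a small closed regular neighborhood of $D$. Choose $\omega_t$-tame almost-complex structures $J_t$, equal to $I_t$ on $N$, such that $S$ is $J_0$-holomorphic and $J_1=I_1$. This is possible because the double points of $S$ are positive.

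We first show that spheres which meet $D$ once cannot fall into $D$. For algebraic curves a result of this kind is proved in \cite[\S4]{gps}.

\begin{lemma}\label{lem:compact} Let $u_n$ be $J_{t_n}$-holomorphic spheres in class $A$, not lying in $D$, which converge to a stable map. Then no nonconstant component of the limit lies in $D$.
\end{lemma}

\begin{proof}
Let $\Omega_t$ be the pullback of $d\log z_1\wedge d\log z_2$ from $\overline Y$ to $(Y,I_t)$. It is a holomorphic $2$-form on $Y\setminus D$. We will find discs in the $u_n$ over which its integral is both bounded and unbounded.

\vspace{2 mm}

{\em Step 1. Choosing the discs.} Each $u_n$ meets $D$ in exactly one point. Mark this point, and pass to a subsequence converging to a stable map $u$ with one marked point. Suppose that a component $\Sigma$ maps onto $D_j$. As the domain has genus $0$, exactly one point of $\Sigma$ is the marked point or is joined to it through other components. There are two nodes of $D$ on $D_j$, so some other point $w\in\Sigma$ maps to one of them.

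Let $(z_1,z_2)$ be toric coordinates on a small polydisc around this node, with $D_j=\{z_2=0\}$. For small $\varrho$, let $c\subset\Sigma$ be the circle around $w$ on which $|z_1\circ u|=\varrho$. The argument of $z_1\circ u$ is strictly increasing along $c$. For large $n$ there are corresponding circles $c_n$ in the domain of $u_n$, along which $|z_1|=\varrho$ and $\arg z_1$ is strictly increasing, and $z_2\to0$ uniformly on $u_n(c_n)$. By the choice of $w$, the disc bounded by $c_n$ on the side of $w$ does not contain the marked point. The restriction $B_n$ of $u_n$ to this disc therefore lies in $Y\setminus D$.

The form $u_n^*\Omega_{t_n}$ vanishes on the part of $B_n$ mapping to $N$. Outside $N$ the forms $\Omega_t$ are uniformly bounded, and the $u_n$ have bounded area. Hence
\begin{equation}
\label{eqn:bounded}
\int_{B_n}\Omega_{t_n}\quad\text{is bounded.}
\end{equation}

\vspace{2 mm}

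{\em Step 2. Comparing the discs.} Fix a large $m$ and let $n>m$. Since the discs converge, joining $\partial B_n$ to $\partial B_m$ by a cylinder in the polydisc gives a cycle which is null-homologous in $Y$. Its intersection number with $D_j$ vanishes, so $z_2$ has the same winding number along $\partial B_n$ and $\partial B_m$. The same holds for $z_1$. We can thus take the cylinder $Z_n$ in $\{z_1z_2\ne0\}$, and the cycle then lies in $Y\setminus D$.

The kernel of $H_2(Y\setminus D)\to H_2(Y)$ is the image of $H_3(Y,Y\setminus D)\cong H^1(D)\cong\Z$. It is generated by a small torus $|z_1|=|z_2|=\varrho$, over which $\Omega_t$ has the real period $\pm4\pi^2$. So $\operatorname{Im}\Omega_{t_n}$ integrates to zero over our cycle. By \eqref{eqn:bounded}, and since $B_m$ is fixed, its integral over $Z_n$ is bounded.

On the other hand, in the polydisc $\pm\operatorname{Im}\Omega_t$ has the primitive
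\[ \log|z_1|\,d\arg z_2-\log|z_2|\,d\arg z_1.\]
The integral of the first term over $\partial B_n$ does not depend on $n$. The integral of the second is unbounded, as $\log|z_2|\to-\infty$ uniformly and $d\arg z_1>0$. This contradicts Stokes' theorem on $Z_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deform}]
The space $N\setminus D$ retracts to a torus bundle over the circle. It is aspherical, and the meridians of the $D_j$ are essential in it. So a nonconstant $J_t$-holomorphic sphere which does not lie in $D$, and whose intersection number with $D$ is at most $1$, must leave $N$. Recall that this intersection number is its Chern number.

After a generic perturbation of $J_t$ outside $N$, for $0<t<1$, we may therefore assume that all simple spheres of this kind are regular points of the parametrized moduli space \cite[Ch.~3]{msal}. This has two consequences for $0<t<1$.

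First, there are no nonconstant spheres disjoint from $D$, as the underlying simple sphere would have index $-2$. This also holds for $t=1$, because $(Y,D)$ is general.

Second, a sphere in class $A$ not lying in $D$ is immersed. It is simple, since $A\cdot D=1$, and its linearized operator has cokernel of dimension at most $1$. If it had $Z\ge1$ critical points, counted with multiplicity, its normal bundle would have degree $-1-Z$. The induced operator on this quotient bundle would have index $-2Z$, giving a cokernel of dimension at least $2$; see \cite{wendl}.

Now consider the set of $t$ for which $A$ contains a $J_t$-holomorphic sphere not lying in $D$. It contains $0$. An immersed sphere with $c_1\ge1$ in a four-manifold is regular \cite{hls}, so the set is open in $[0,1)$. It is also closed in $(0,1]$. Indeed, by Lemma~\ref{lem:compact} and the first consequence above, each nonconstant component of a Gromov limit meets $D$ positively. As $A\cdot D=1$, there is only one such component. Hence the set contains $1$.
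\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}.}\label{secn5}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may perform corner blowups, since an irreducible rational curve not lying in $D$ pushes forward to one. So we may assume that $A$ is as in Proposition~\ref{prop:model}.

Suppose first that $A\cdot D=1$. The class $\overline A=\pi_*A=\sum a_j\overline D_j$ is nef, and
\[ \overline A\cdot\overline D_j=A\cdot D_j+\sum_{j(i)=j}d_i.\]
So the nonzero $d_i$, together with one extra part equal to $1$ on the component that $A$ meets, form partitions as in \eqref{eqn:partition}. Apply Proposition~\ref{prop:sphere}. Blow up all of the resulting points except the extra one, and for each $i$ with $d_i=0$ blow up a further point of $\overline D_{j(i)}$ away from the sphere. Use a K\"ahler form which is unchanged outside small balls in which the sphere is holomorphic. The proper transform lies in class $\pi^*\overline A-\sum d_ie_i=A$ and satisfies the hypothesis of Proposition~\ref{prop:deform}. That proposition gives the required curve.

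If $A\cdot D=c>1$, blow up $c-1$ very general points of $D$, at most $A\cdot D_j$ of them on $D_j$, with exceptional curves $e'_k$. The new pair is general. Indeed, a curve disjoint from $D$ would have to meet some $e'_k$, and its class would restrict trivially to $D$; for each class this is a proper closed condition on the points. The class
\[ A'=A-\sum_k e'_k=\sum_ja_jD_j+\sum_ib_ie_i+\sum_k(a_{j(k)}-1)e'_k\]
is effective and pairs nonnegatively with each curve on the right, so it is nef. As $A'\cdot D=1$ the first case applies, and we push the curve forward.

For the last assertion, an irreducible curve $C$ which lies in $D$ or has $p_a(C)=0$ is already rational. Otherwise \eqref{eqn:adj2} gives $C\cdot C\ge C\cdot D\ge1$, so $C$ is nef and the above applies.
\end{proof}

To return to symplectic curves we use the following.

\begin{theorem}\label{thm:count} (McDuff--Siegel, \cite[Thm.~E, Cor.~F, Thm.~3.3.2]{mcs1}) Let $c_1(A)=p+q$. Whether $(p,q;A)$ is realized depends only on the deformation class of $\omega$. It is realized if $M$ is a projective surface and $A$ contains an irreducible rational curve with a $(p,q)$ cusp, and possibly other singularities.
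\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main1}]
We use the standard facts that the set of exceptional classes is a deformation invariant, that each is represented by a $J$-holomorphic stable map for every tame $J$, and that distinct exceptional classes pair nonnegatively.

\vspace{2 mm}

{\em Step 1. Necessity.} Resolving the cusp of a curve of type $(p,q;A)$, as in \cite[\S4]{mcs1}, gives a positively immersed symplectic sphere in $\widetilde M$ in class $\widetilde A$. If $\delta=0$ it is embedded, and (i) holds. Otherwise $\widetilde A\cdot\widetilde A=2\delta-1>0$. The sphere is holomorphic for some tame $J$, and (ii) follows from positivity of intersections.

\vspace{2 mm}

{\em Step 2. Sufficiency.} Up to diffeomorphism, all symplectic forms on a rational four-manifold are deformation equivalent \cite{ll,sal}. So we may take $M$ to be $\C P^1\times\C P^1$, or the blowup of $\C P^2$ at very general points of a nodal cubic, with a K\"ahler form. The condition $\omega(A)>0$ in (ii) survives the deformation, since $A\cdot A>0$ and $b^+=1$. In each case $M$ has an irreducible nodal anticanonical curve whose complement contains no compact curve.

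Choose coordinates in which this curve is $\{z_1z_2=0\}$ near its node, and let $(Y,D)$ be obtained from the $L$ corner blowups that resolve the branch $(t^q,t^p)$. This is a general pair, with underlying manifold $\widetilde M$. The multiplicities of the branch are $w_1,\dots,w_L$. So $\widetilde A$ pairs to $1$ with the last exceptional component of $D$, and to $0$ with the other exceptional components. Since $\widetilde A\cdot D=1$, it also pairs to $0$ with the remaining component.

In case (i), $\widetilde A$ is effective with negative square, so it pairs negatively with some irreducible curve $C$ of negative square. This curve is not in $D$, so it is an interior exceptional curve, and hence $[C]=\widetilde A$.

In case (ii), $\widetilde A$ pairs nonnegatively with every curve of negative square, as these are components of $D$ or interior exceptional curves. It lies in the forward positive cone, so by the Hodge index theorem it pairs nonnegatively with all other curves. Thus $\widetilde A$ is nef, and Theorem~\ref{main2} gives an irreducible rational curve $C\not\subset D$ in this class.

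In both cases $C$ meets $D$ once, transversally, on the last exceptional component. Its image in $M$ is a rational curve in class $A$ with a $(p,q)$ cusp at the node. Now apply Theorem~\ref{thm:count}.

\vspace{2 mm}

{\em Step 3. Manifolds that are not rational.} A curve of type $(p,q;A)$ can be perturbed to a positively immersed symplectic sphere with $c_1=p+q\ge2$. By McDuff's theorem \cite{mcd}, a closed symplectic four-manifold containing such a sphere is rational or a blowup of a ruled surface. Suppose the base has positive genus, and let $F$ be the fiber class. Then $A\cdot F=0$, as $A$ is spherical, while $A\cdot A\ge pq-1\ge0$ by \eqref{eqn:adjunction}. Since $b^+=1$, the class $A$ is a multiple of $F$. Hence $pq=1$, $c_1(A)=2$ and $A=F$. This type is realized by a fiber.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embed}]
In case (a), blow up $M$ once, so that $A$ becomes the class $(d_1+d_2;d_1,d_2)$ on a blowup of $\C P^2$. This does not affect (ii): old exceptional classes remain exceptional, and if (ii) held before, then we can blow up away from the curve given by Theorem~\ref{main1}.

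In both cases $A$ is now the weight vector of the convex toric domain $X$. Write $\widetilde A=(b;m_1,\dots,m_n)$. By \cite[Thm.~2.1]{cg}, the interior of $E(q,p)$ embeds in $X$ if and only if open balls of capacities $m_1,\dots,m_n$ embed disjointly in the open ball of capacity $b$. By the solution of the ball packing problem, see \cite{hut}, this holds if and only if $\widetilde A$ has nonnegative square and pairs nonnegatively with all exceptional classes. Since $c_1(\widetilde A)=1$, the square of $\widetilde A$ is odd, and so this is condition (ii). By \eqref{eqn:adjunction}, the realized types with $\delta\ge1$ are exactly those satisfying (ii).
\end{proof}

\end{document}
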